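\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\un}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[The prime graph of a modular category]{A short proof of the two-component bound for the prime graph of a modular category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
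Let $\C$ be an integral non-degenerate braided fusion category. Natale and Pacheco Rodr\'iguez proved that the prime graph of the dimensions of its simple objects has at most three connected components, and at most two if $\C$ is solvable. Burciu has recently shown that two is the bound in all cases, even for weakly integral $\C$. We give a short proof of this stronger statement by applying the Verlinde formula to a minimal non-pointed fusion subcategory. The proof uses no Tannakian subcategories, no equivariantization and no structure theory of finite groups.
\end{abstract}

\maketitle

\section{Introduction}

All categories in this note are linear over a fixed algebraically closed field $k$ of characteristic zero.

A set of positive integers determines a \emph{prime graph}. Its vertices are the primes dividing some member of the set, and distinct primes $p$, $q$ are adjacent when $pq$ divides one and the same member. For the irreducible character degrees of a finite group this graph has at most three connected components, by a theorem that depends on the classification of finite simple groups \cite{MSW}. For the conjugacy class sizes it has at most two \cite{BHM}, \cite{kazarin}.

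\medbreak Let $\C$ be a weakly integral fusion category, that is, one with $\FPdim \C \in \mathbb Z$. Write $d_X = \FPdim X$. The numbers $d_X^2$, for $X$ simple, are integers, and we denote their prime graph by $\Delta(\C)$. If $\C$ is integral, the squaring does not change the graph, and $\Delta(\C)$ is the graph introduced by Natale and Pacheco Rodr\'iguez in \cite{NPR}.

The main theorem of that paper \cite[Theorem 1.1]{NPR} concerns an integral non-degenerate braided fusion category $\C$. It states that $\Delta(\C)$ has at most three connected components, and at most two when $\C$ is solvable. Its proof has two cases. If all Tannakian subcategories of $\C$ are pointed, the Verlinde formula gives the result \cite[Proposition 10.4]{NPR}. Otherwise $\C$ is an equivariantization under a non-abelian group, and the argument draws on \cite{MSW} and \cite{michler}, hence on the classification of finite simple groups.

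Burciu \cite[Theorem 6.4]{burciu} has recently obtained the following stronger result, which contains both assertions of \cite[Theorem 1.1]{NPR}.

\begin{theorem}\label{main} Let $\C$ be a weakly integral non-degenerate braided fusion category. Then $\Delta(\C)$ has at most two connected components.
\end{theorem}

The bound is attained; see Example \ref{sharp}. The approach in \cite{burciu} also treats separately the case where all Tannakian subcategories are pointed, and otherwise brings in the class graph of a finite group. That paper contains further results, on degenerate categories and on solvability, which we do not consider here.

\medbreak Our purpose is to prove Theorem \ref{main} by a single short argument. Choose a minimal non-pointed fusion subcategory $\D$ of $\C$ and a non-invertible simple object $X$ of $\D$. If $T$ is a simple object belonging to a different component than $X$, then $X \otimes X^*$ and $T \otimes T^*$ have a common constituent that generates $\D$. This confines the Verlinde sum for the multiplicity of $T$ in $X \otimes T$ to the centralizer of $\D$, and it follows that $\FPdim \D$ divides $d_X d_T^2$. Since $\FPdim \D$ is too large to divide $d_X$, one fixed prime divides $d_T^2$ for all such $T$.

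\medbreak Several ingredients come from earlier work. Lemma \ref{burnside} is Burnside's argument, adapted to braided categories in \cite[Lemma 7.1]{ENO2}. The computation in Lemma \ref{divisibility} is a variant of the one in \cite[Theorem 2.5]{burciu}. We prove both lemmas in full. The idea of examining common constituents of $X \otimes X^*$ and $T \otimes T^*$ (see \cite[Lemmas 2.2 and 2.5]{DNV}) and playing a Verlinde multiplicity against coprimality is taken from \cite[Section 10]{NPR}. There the hypothesis on Tannakian subcategories serves to make the $S$-matrix vanish between different components. What we add is the minimal choice of $\D$, which makes that vanishing, and with it the division into cases, unnecessary.

\medbreak Section \ref{prelim} lists the general facts on modular categories that we use. The proof of Theorem \ref{main} occupies Section \ref{graph}.

\section{Modular categories}\label{prelim}

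Our general reference is \cite{EGNO}. For a fusion category $\C$, we write $\Irr(\C)$ for the set of isomorphism classes of simple objects, $K(\C)$ for the Grothendieck ring, and $N_{XY}^Z$ for the multiplicity of $Z$ in $X \otimes Y$. The algebraic numbers in $k$ are identified, once and for all, with those in $\mathbb C$.

\medbreak \emph{From now on, $\C$ is a weakly integral non-degenerate braided fusion category.} Then $d_X^2 \in \mathbb Z$ for all $X \in \Irr(\C)$, and $\C$ has a spherical structure in which the dimension of $X$ is $d_X$ \cite[Propositions 8.23, 8.24 and 8.27]{ENO}. With this structure $\C$ is modular \cite[Proposition 3.7]{DGNO}.

\subsection{The $S$-matrix} The following facts can be found in \cite[Sections 8.13 and 8.14]{EGNO}. The unnormalized $S$-matrix of $\C$ is symmetric and satisfies $S_{X^*U} = \overline{S_{XU}}$. For each $U \in \Irr(\C)$, the formula
$$\chi_U(X) = S_{XU}/d_U, \qquad X \in \Irr(\C),$$
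defines a homomorphism from the commutative ring $K(\C)$ to $\mathbb C$. Hence $\chi_U(X)$ is an eigenvalue of the integer matrix of multiplication by $X$, whose spectral radius is $d_X$. In particular, $\chi_U(X)$ is an algebraic integer, and all its Galois conjugates have absolute value at most $d_X$. The Verlinde formula reads
\begin{equation}\label{verlinde}
N_{XY}^Z = \frac{1}{\FPdim \C} \sum_{U \in \Irr(\C)} \frac{S_{XU}\, S_{YU}\, \overline{S_{ZU}}}{d_U}.
\end{equation}

\subsection{Centralizers} Two objects \emph{centralize} each other if their double braiding is the identity. The objects centralizing a given one form a fusion subcategory, and so do the objects centralizing all of a fusion subcategory $\D$. The latter subcategory is denoted by $\D'$. By \cite[Proposition 2.5 and Theorem 3.2]{mueger}, simple objects $U$ and $W$ centralize each other if and only if $\chi_U(W) = d_W$, and
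\begin{equation}\label{mueger}
\FPdim \D \, \FPdim \D' = \FPdim \C.
\end{equation}

\subsection{Formal codegrees}\label{codegrees} Let $\E$ be a spherical fusion category and let $\chi: K(\E) \to \mathbb C$ be a ring homomorphism. The positive number $f = \sum_{U \in \Irr(\E)} |\chi(U)|^2$ is the \emph{formal codegree} of $\chi$. By \cite[Corollary 2.14]{ostrik}, $\dim \E / f$ is an algebraic integer. We apply this to fusion subcategories $\E$ of $\C$, for which $\dim \E = \FPdim \E$.

\section{The prime graph of a non-degenerate fusion category}\label{graph}

\begin{lemma}\label{burnside} Let $Y, U \in \Irr(\C)$. If $d_Y^2$ and $d_U^2$ are coprime and $S_{YU} \neq 0$, then $U$ centralizes every simple constituent of $Y \otimes Y^*$.
\end{lemma}

\begin{proof} Put $s = \chi_U(Y)/d_Y = \chi_Y(U)/d_U$. Both $d_Y^2 s$ and $d_U^2 s$ are algebraic integers, so $s$ is one too. The conjugates of $d_Y$ lie in $\{\pm d_Y\}$, so those of $s$ have absolute value at most $1$. Their product is a nonzero integer, whence $|s| = 1$. Therefore
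$$\sum_W N_{YY^*}^W \, \chi_U(W) = |\chi_U(Y)|^2 = d_Y^2 = \sum_W N_{YY^*}^W \, d_W.$$
As $|\chi_U(W)| \leq d_W$, this forces $\chi_U(W) = d_W$ whenever $N_{YY^*}^W > 0$.
\end{proof}

\begin{lemma}\label{divisibility} Let $\D$ be a fusion subcategory of $\C$, and let $X \in \Irr(\D)$, $T \in \Irr(\C)$. Suppose that $S_{XU} S_{TU} = 0$ for every simple object $U$ outside $\D'$. Then $d_X d_T^2/\FPdim \D$ is an algebraic integer.
\end{lemma}

\begin{proof} In formula \eqref{verlinde} for $N_{XT}^T$ only the objects $U \in \D'$ contribute, and for these $S_{XU} = d_X d_U$. Hence
$$N_{XT}^T = \frac{d_X}{\FPdim \C} \sum_{U \in \Irr(\D')} |S_{TU}|^2 = \frac{d_X d_T^2 \, f}{\FPdim \C},$$
where $f = \sum_{U \in \Irr(\D')} |\chi_T(U)|^2$ is the formal codegree of the restriction of $\chi_T$ to $K(\D')$. By \eqref{mueger},
$$\frac{d_X d_T^2}{\FPdim \D} = N_{XT}^T \, \frac{\FPdim \D'}{f},$$
which is an algebraic integer by Subsection \ref{codegrees}.
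\end{proof}

\begin{proposition}\label{minimal} Let $\D$ be minimal among the non-pointed fusion subcategories of $\C$. Let $X \in \Irr(\D)$ and $T \in \Irr(\C)$ be non-invertible, and assume that
\begin{equation}\label{far}
\text{for each } U \in \Irr(\C), \ d_U^2 \text{ is coprime to at least one of } d_X^2, \ d_T^2.
\end{equation}
Then $d_X d_T^2/\FPdim \D$ is an algebraic integer.
\end{proposition}

\begin{proof} Taking $U = X$ in \eqref{far} shows that $d_X^2$ and $d_T^2$ are coprime. Moreover, $X \otimes T$ is not simple, since otherwise $U = X \otimes T$ would violate \eqref{far}. Thus
$$\dim \Hom(X^* \otimes X, T \otimes T^*) = \dim \End(X \otimes T) > 1.$$
The unit occurs exactly once in each of $X^* \otimes X \cong X \otimes X^*$ and $T \otimes T^*$, so these objects have a common simple constituent $W \ncong \un$. Let $\E \subseteq \D$ be the fusion subcategory generated by $W$.

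Suppose that $W$ is invertible, and let $Y$ be either $X$ or $T$. Then $W \otimes Y \cong Y$, so $\chi_U(W)\chi_U(Y) = \chi_U(Y)$ for all $U \in \Irr(\C)$. If $U \notin \E'$, then $\chi_U(W) \neq 1$, and hence $S_{YU} = 0$. Lemma \ref{divisibility}, applied to $\E$ and the pair $(\un, Y)$, shows that the integer $\FPdim \E > 1$ divides $d_Y^2$. This contradicts the coprimality of $d_X^2$ and $d_T^2$. So $W$ is not invertible, and $\E = \D$ by minimality.

Now let $U$ be a simple object with $S_{XU} S_{TU} \neq 0$. By \eqref{far}, Lemma \ref{burnside} applies with $Y = X$ or with $Y = T$. Either way $U$ centralizes $W$. Since $W$ generates $\D$, we get $U \in \D'$, and Lemma \ref{divisibility} gives the conclusion.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}] If $\C$ is pointed, then $\Delta(\C)$ is empty. Otherwise, choose a minimal non-pointed fusion subcategory $\D$ and a non-invertible object $X \in \Irr(\D)$. The integer $n = \FPdim \D$ exceeds $d_X^2$, so some prime $p$ occurs to a higher power in $n^2$ than in $d_X^2$.

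The primes dividing $d_X^2$ are pairwise adjacent, so they lie in a single component $\Delta_1$ of $\Delta(\C)$. Let $q$ be a vertex outside $\Delta_1$, and choose $T \in \Irr(\C)$ with $q \mid d_T^2$. Condition \eqref{far} holds, because a number $d_U^2$ sharing a prime with each of $d_X^2$ and $d_T^2$ would connect $q$ to $\Delta_1$. By Proposition \ref{minimal}, the rational number $d_X^2 d_T^4/n^2$ is an algebraic integer, hence an integer. By the choice of $p$, it follows that $p \mid d_T^2$, so $q$ is equal or adjacent to $p$.

Since $p$ does not depend on $q$, all vertices outside $\Delta_1$ lie in one component.
\end{proof}

\begin{remark} Let $\Gamma(\C)$ be the common divisor graph, whose vertices are the integers $d_Y^2 > 1$, $Y \in \Irr(\C)$, two of them being adjacent when they are not coprime. Condition \eqref{far} says that no path of length at most $2$ joins $d_X^2$ to $d_T^2$ in $\Gamma(\C)$. The proof therefore shows that a single prime divides every vertex at distance greater than $2$ from $d_X^2$. In particular, $\Gamma(\C)$ has at most two connected components, and if it has two, then one of them is a complete graph.
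\end{remark}

\begin{example}\label{sharp} The Drinfeld center of $\Rep \mathbb S_3$ is integral, non-degenerate and solvable. Its simple objects have dimensions $1, 1, 2, 2, 2, 2, 3, 3$, so its prime graph consists of the two isolated vertices $2$ and $3$. In the proof above one may take $\D = \Rep \mathbb S_3$, which gives $n = 6$, $d_X = 2$ and $p = 3$.

Non-degeneracy cannot be omitted from Theorem \ref{main}: the simple objects of $\Rep \mathbb A_5$ have dimensions $1, 3, 3, 4, 5$, and its prime graph has three components.
\end{example}

\end{document}
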